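# Radiation damping from conservation of mass: a short proof of Cuccagna's scattering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that small $H^1$ solutions of a cubic Schrödinger equation with a trapping potential and a time-periodic nonlinearity scatter, under a Fermi golden rule hypothesis. We give a short proof that uses no normal form transformation, symplectic structure, outgoing resolvent or Lyapunov function. Plancherel's theorem bounds from below the mass emitted by the bound states, and conservation of mass bounds it from above.

## 1. Introduction

Consider on $\mathbb R\times\mathbb R^3$ the equation
$$
i\partial_tu=Hu+\gamma(t)|u|^2u,\qquad H=-\Delta+V+c,\qquad \gamma(t)=\gamma_0+\gamma_1\cos t, \tag{1}
$$
with $c>0$ and $\gamma_0,\gamma_1\in\mathbb R$. Throughout we assume hypotheses (H1)–(H4) of [C]:

**(V)** $V$ is a real Schwartz function. The eigenvalues of $H$, repeated according to multiplicity, are $0=\lambda_0<\lambda_1\le\dots\le\lambda_n<c$. The threshold $c$ is neither an eigenvalue nor a resonance.

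Our only other hypothesis is a Fermi golden rule condition (FGR), stated in Section 2 in terms of an explicit finite recursion.

**Theorem 1.** *Assume (V) and (FGR). There are $\epsilon_0,C>0$ such that every solution of (1) with $\epsilon:=\|u(0)\|_{H^1}<\epsilon_0$ is global and has the following properties.*

1. *There are $h_\pm\in H^1$ with $\|h_\pm\|_{H^1}\le C\epsilon$ and*
$$\lim_{t\to\pm\infty}\|u(t)-e^{it(\Delta-c)}h_\pm\|_{H^1}=0 .$$
2. *One can write $u=A+\eta$. For every $k$, $|A(t,x)|\le C_k(t)\langle x\rangle^{-k}$ with $C_k(t)\to0$ as $|t|\to\infty$. Moreover*
$$\|\eta\|_{L^r(\mathbb R,W^{1,s})}\le C\epsilon\qquad\text{whenever }\ \tfrac2r+\tfrac3s=\tfrac32,\quad 2\le s\le6 .$$

**Proposition 2.** *Hypotheses (H1)–(H10) of [C] imply (FGR).*

Together these give [C, Theorem 1.1]. We read that theorem with two misprints corrected.

* The free evolution is printed as $e^{it\Delta}$. The phase $e^{-ict}$, which comes from the constant in $H$, is missing.
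* The order $N$ in (H7)–(H9) is printed as $\max\{N_1,\lfloor c\rfloor\}$, where $N_1=\lfloor c/\lambda_1\rfloor$. It must be read as $\max\{N_1,\lfloor c\rfloor+1\}$. With $N=\lfloor c\rfloor$, no power of the ground state amplitude alone occurs in (H9) or in the estimates of [C, Theorem 4.1], so that argument gives no decay of this amplitude. For $n=0$, (H9) would then be empty, whereas [C, Remark 1.8] identifies it with the golden rule condition of [CKP]. Neither [C] nor this paper proves scattering without such a condition.

### Previous work

Nonlinear radiation damping goes back to Sigal [S], Buslaev–Perelman [BP] and Soffer–Weinstein [SW]. For (1), Cuccagna, Kirr and Pelinovsky [CKP] treated $n=0$, $c<1$ and weighted data. Cuccagna [C] proved the general theorem by a Birkhoff normal form, following [BC]. I know of no other proof of it.

For autonomous analogues, the simplest proofs I know are those of Cuccagna and Maeda. They replace the normal form by an approximate solution, the *refined profile* [CM1, CM3], and in [CM2] they also avoid Darboux coordinates. Three substantial steps remain in that approach:

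1. a symplectically orthogonal decomposition, with cancellations obtained by differentiating the profile equation;
2. a second change of unknown involving $(H-\omega-i0)^{-1}$, with decay estimates for $e^{-itH}(H-\omega-i0)^{-1}P_c$;
3. the extraction of a damping term from the equations for the discrete modes.

Steps 2 and 3 also occur in [C], where step 3 requires another change of variables and several pages of $L^1_t$ estimates.

### What is new

We keep the idea of a profile and remove all three steps. The discrete modes act as a source in the equation for the radiation. A linear lemma (Lemma 4) shows that the mass emitted by this source controls its squared $L^2_t$ norm. Since the available mass is bounded, the source is square integrable, and the Strichartz estimate closes. There is no sign to compute, because the emitted mass is a squared norm.

As by-products, Theorem 1 does not assume the arithmetic conditions (H5)–(H8) of [C], and the expansion stops at degree $2\lfloor c\rfloor+3$ however small $\lambda_1$ is.

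The principle that a conservation law constrains the time spectrum of a source comes from work on global attractors [KSK, KK]. In one dimension, Kowalczyk and Martel [KM] also read the golden rule off the radiation equation, by a different method based on a generalized eigenfunction and virial estimates.

Sections 2–4 prove Theorem 1 and use nothing from [C]. Section 5 proves Proposition 2 by comparing Taylor coefficients. The normal form appears there only because (H9) is phrased in terms of it.

### Standard facts

Let $P_d$ be the projection onto the span of the eigenfunctions of $H$, let $P_c=1-P_d$, and let $\mathcal S$ be the Schwartz space. Put
$$X(I)=L^\infty(I,H^1)\cap L^2(I,W^{1,6}).$$

**Local theory** ([Caz, Chapter 4], [CKP, Theorem 2]). Equation (1) is locally well posed in $H^1$. Solutions belong to $C(I,H^1)\cap C^1(I,H^{-1})\cap X(I)$ on compact intervals of existence. They conserve the $L^2$ norm and continue as long as the $H^1$ norm stays bounded.

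**Dispersion** ([JSS], [Y], [KT]). Under (V), $\|e^{-itH}P_c\|_{L^1\to L^\infty}\lesssim|t|^{-3/2}$. Uniformly in the interval $I$,
$$
\Big\|\int_Ie^{itH}P_cF\,dt\Big\|_{H^1}\lesssim\|F\|_{L^2(I,W^{1,6/5})}. \tag{2}
$$
If $0\in I$ and $\eta=P_c\eta$ solves $i\partial_t\eta=H\eta+F$, then
$$
\|\eta\|_{X(I)}\lesssim\|\eta(0)\|_{H^1}+\|F\|_{L^2(I,W^{1,6/5})}. \tag{3}
$$
These estimates also hold for $H_0=-\Delta+c$, with $P_c=1$.

**Spectral density.** For $f,g\in\mathcal S$, the function $t\mapsto(e^{-itH}P_cf,g)_{L^2}$ is integrable. By Fourier inversion, the spectral measure has a bounded continuous density $E\mapsto\sigma_E(f,g)$:
$$
(h(H)P_cf,g)_{L^2}=\int_{\mathbb R}h(E)\,\sigma_E(f,g)\,dE. \tag{4}
$$
Each $\sigma_E$ is a nonnegative Hermitian form, usually written $(\delta(H-E)P_cf,g)$, and it satisfies $\sigma_E((H-E)f,g)=0$. We write $\sigma_E(f)=\sigma_E(f,f)$.

**Regularity.** If $\omega<c$, $f\in H^2$ and $(H-\omega)f=g\in\mathcal S$, then $f\in\mathcal S$. Indeed, $f$ lies in every $H^k$, so $Vf\in\mathcal S$, and $f=(H_0-\omega)^{-1}(g-Vf)$.

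## 2. The profile and the hypothesis

Fix real orthonormal eigenfunctions $\varphi_0,\dots,\varphi_n$. We identify $z\in\mathbb C^{n+1}$ with $\sum z_j\varphi_j\in\operatorname{Ran}P_d$, and $|z|$ always denotes the Euclidean norm.

A *monomial* will mean a function
$$
p(t,z)=e^{imt}z^\mu\bar z^\nu,\qquad m\in\mathbb Z,\quad \mu,\nu\in\mathbb N_0^{n+1},\quad |\mu|=|\nu|+1,\quad |m|\le|\nu| .
$$
Its *degree* is $|\mu|+|\nu|$ and its *frequency* is $\omega_p=\lambda\cdot(\mu-\nu)-m$. We write $[f]_p$ for the coefficient of $p$ in a finite sum $f$ of monomials with coefficients in $\mathcal S$. Counting exponents gives two rules.

* **(M1)** If $p_1,p_2,p_3$ are monomials and $k\in\{-1,0,1\}$, then $e^{ikt}p_1\bar p_2p_3$ is a monomial.
* **(M2)** If $p,q$ are monomials, then $q\,\partial_{z_j}p$ and $\bar q\,\partial_{\bar z_j}p$ are multiples of monomials of degree $\deg p+\deg q-1$. If $\omega_q=\lambda_j$, these have frequency $\omega_p$.

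For $w\in\mathbb C^{n+1}$ put $L_w=\sum_j(w_j\partial_{z_j}-\bar w_j\partial_{\bar z_j})$. By the chain rule,
$$
i\dot z=Hz+w\quad\Longrightarrow\quad i\frac d{dt}\,p(t,z(t))=\omega_p\,p+L_wp. \tag{5}
$$

Let $K=\lfloor c\rfloor+1$, and let $\mathcal P$ be the finite set of monomials of degree $3,5,\dots,2K+1$. Define
$$
\mathcal R=\{p\in\mathcal P:\omega_p\ge c\},\qquad Y(t,z)=\big(p(t,z)\big)_{p\in\mathcal R},\qquad \Omega=\operatorname{diag}(\omega_p)_{p\in\mathcal R}.
$$
For each $j$, the monomial $e^{-iKt}|z_j|^{2K}z_j$ has frequency $\lambda_j+K>c$. Hence
$$
|z|^{2K+1}\lesssim|Y|\lesssim|z|^3\qquad(|z|\le1). \tag{6}
$$

We look for an approximate solution $\phi(t,z(t))$ of (1), with $i\dot z=Hz+Z(t,z)$, of the form
$$
\phi=z+\psi,\qquad \psi=\sum_{p\in\mathcal P}p\,\psi_p,\qquad Z=\sum_{p\in\mathcal P}p\,Z_p,\qquad \psi_p\in\mathcal S,\quad Z_p\in\operatorname{Ran}P_d.
$$
By (5), along any curve satisfying $i\dot z=Hz+Z+\xi$ we have
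$$
i\frac d{dt}\phi=H\phi+\gamma|\phi|^2\phi-R+\xi+L_\xi\psi, \tag{7}
$$
where the residual is
$$
R=R(\psi,Z)=\sum_{p\in\mathcal P}p\,\big((H-\omega_p)\psi_p-Z_p\big)+\gamma|\phi|^2\phi-L_Z\psi. \tag{8}
$$
By (M1) and (M2), $R$ is a finite sum of monomials with coefficients in $\mathcal S$. The function
$$
G_p:=\big[\gamma|\phi|^2\phi-L_Z\psi\big]_p
$$
depends only on the $\psi_q,Z_q$ with $\deg q<\deg p$. We can therefore define the coefficients by induction on the degree:

* If $p\in\mathcal R$, put $\psi_p=Z_p=0$.
* If $p\in\mathcal P\setminus\mathcal R$, let $Z_p$ be the orthogonal projection of $G_p$ onto $\ker(H-\omega_p)$. Let $\psi_p\in\mathcal S$ be the solution of $(H-\omega_p)\psi_p=Z_p-G_p$ orthogonal to that kernel. It exists because $\omega_p<c$.

For $y\in\mathbb C^{\mathcal R}$, write $G\cdot y=\sum_{p\in\mathcal R}y_pG_p$.

**Lemma 3.** *There is a constant nilpotent matrix $B$, commuting with $\Omega$, such that for $|z|\le1$*
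$$
R=G\cdot Y+O(|z|^2|Y|),\qquad L_ZY=BY+O(|z|^2|Y|).
$$
*The first estimate holds in every Schwartz seminorm.*

*Proof.* By construction, $R-G\cdot Y$ contains only monomials of degree at least $2K+3$. These are $O(|z|^2|Y|)$ by (6).

The $j$-th component of $Z$ contains only monomials of frequency $\lambda_j$. So for $p\in\mathcal R$, (M2) shows that $L_Zp$ is a linear combination of monomials of frequency $\omega_p$ and of degree larger than $\deg p$. Those of degree at most $2K+1$ belong to $\mathcal R$ and define $B$. The others are $O(|z|^2|Y|)$. The matrix $B$ commutes with $\Omega$ because it preserves frequency, and it is nilpotent because it raises degree. ∎

Define the nonnegative quadratic form
$$
\Gamma(y)=\sum_\omega\sigma_\omega\Big(\sum_{p\in\mathcal R,\ \omega_p=\omega}y_pG_p\Big).
$$

**(FGR)** *There is $\kappa>0$ such that $\Gamma(Y(t,z))\ge\kappa|Y(t,z)|^2$ for all $t$ and all $z$ in a neighborhood of $0$.*

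For example, if $n=0$ and $c<1$, then $\mathcal R$ consists of $p=e^{-it}|z_0|^2z_0$ alone, and $G_p=\frac12\gamma_1\varphi_0^3$. Then (FGR) reads $\gamma_1^2\,\sigma_1(\varphi_0^3)>0$, which is the condition of [CKP].

## 3. A lower bound for the emitted mass

The next lemma replaces the usual analysis of the discrete modes.

**Lemma 4.** *Let $I$ be a compact interval. Suppose that $y\in C^1(I,\mathbb C^{\mathcal R})$ satisfies $\Gamma(y(t))\ge\kappa|y(t)|^2$ on $I$. Then*
$$
\|y\|_{L^2(I)}\lesssim\Big\|\int_Ie^{itH}P_c\,G\cdot y(t)\,dt\Big\|_{L^2(\mathbb R^3)}+\|i\dot y-(\Omega+B)y\|_{L^2(I)}+\|y\|_{L^\infty(I)},
$$
*with a constant independent of $I$ and $y$.*

*Proof.* Let $v$ denote the integral in the statement. Put
$$e=i\dot y-(\Omega+B)y,\qquad \beta=\|e\|_{L^2(I)}+\|y\|_{L^\infty(I)}.$$
Write $\hat y(E)=\int_Ie^{itE}y(t)\,dt$, and similarly $\hat e$.

*Step 1: $\hat y_p$ is concentrated near $\omega_p$.* Integration by parts gives
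$$
(E-\Omega-B)\hat y(E)=\hat e(E)-\big[ie^{itE}y(t)\big]_{\partial I}.
$$
For $E$ outside the spectrum of $\Omega$, the properties of $B$ give the finite expansion
$$(E-\Omega-B)^{-1}=\sum_{k\ge0}(E-\Omega)^{-k-1}B^k .$$
Let $\theta>0$ and $J_p=\{E:|E-\omega_p|<\theta\}$. For $E\notin J_p$ we obtain
$$|\hat y_p(E)|\le C_\theta|E-\omega_p|^{-1}\big(|\hat e(E)|+\|y\|_{L^\infty}\big).$$
By Plancherel's theorem,
$$
\|\hat y_p\|_{L^2(\mathbb R\setminus J_p)}\le C_\theta\,\beta. \tag{9}
$$

*Step 2: comparison with $\Gamma$.* We have $v=\sum_p\hat y_p(H)P_cG_p$. By (4) and Plancherel's theorem,
$$
\|v\|_{L^2}^2-2\pi\int_I\Gamma(y)\,dt=\sum_{p,q\in\mathcal R}\int_{\mathbb R}D_{pq}(E)\,\hat y_p(E)\overline{\hat y_q(E)}\,dE, \tag{10}
$$
where
$$
D_{pq}(E)=\sigma_E(G_p,G_q)-\mathbf 1_{\{\omega_p=\omega_q\}}\,\sigma_{\omega_p}(G_p,G_q).
$$
Fix $\theta$ so small that $|D_{pq}|\le\kappa/(2\,\#\mathcal R)$ on $J_p\cap J_q$ for all $p,q$. If $\omega_p=\omega_q$, this is possible by continuity. If $\omega_p\ne\omega_q$, the intersection is empty for small $\theta$.

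By Cauchy–Schwarz, the sets $J_p\cap J_q$ contribute at most $\frac\kappa2\|\hat y\|_{L^2}^2=\pi\kappa\|y\|_{L^2}^2$ in absolute value to (10). Outside $J_p\cap J_q$, (9) applies to one of the two factors. Since $D_{pq}$ is bounded, the remaining contribution is $O(\beta\|y\|_{L^2})$. Using $\Gamma(y)\ge\kappa|y|^2$, we conclude that
$$
\pi\kappa\|y\|_{L^2}^2\le\|v\|_{L^2}^2+C\beta\|y\|_{L^2},
$$
which proves the lemma. ∎

## 4. Proof of Theorem 1

Let $I\ni0$ be a compact interval of existence on which $\|u(t)\|_{H^1}\le\delta$. The small constant $\delta$ will be fixed below. Implicit constants do not depend on $I$, $\delta$ or $\epsilon$.

**Decomposition.** Since $\psi$ has no terms of degree less than three, the map $z\mapsto P_d\phi(t,z)=z+P_d\psi(t,z)$ is a diffeomorphism near $0$, uniformly in $t$. Define $z\in C^1(I)$ and $\eta$ by
$$
P_d\phi(t,z(t))=P_du(t),\qquad \eta=u-\phi(t,z(t)).
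$$
Then $\eta=P_c\eta$, $\|\eta(0)\|_{H^1}\lesssim\epsilon$, and $\|\phi\|_{H^1}+\|\eta\|_{H^1}\lesssim\delta$ on $I$. Conservation of mass gives
$$
|z(t)|+\|\eta(t)\|_{L^2}\lesssim\epsilon\le\delta\qquad(t\in I). \tag{11}
$$

**Equations.** Write $Y=Y(t,z(t))$ and set
$$
\xi=i\dot z-Hz-Z,\qquad \mathcal N=\gamma\big(|u|^2u-|\phi|^2\phi\big),\qquad \rho=|Y|+\|\eta\|_{W^{1,6}}.
$$
Subtracting (7) from (1) gives
$$
i\partial_t\eta=H\eta+R+\mathcal N-\xi-L_\xi\psi. \tag{12}
$$
Hölder's inequality with $\frac56=\frac12+\frac16+\frac16$ and the embedding $H^1\subset L^6$ give
$$\|fgh\|_{W^{1,6/5}}\lesssim\|f\|_{H^1}\|g\|_{H^1}\|h\|_{W^{1,6}}.$$
Every term of $\mathcal N$ contains $\eta$ or $\bar\eta$, so $\|\mathcal N\|_{W^{1,6/5}}\lesssim\delta^2\rho$. Since $\psi$ and $Y$ are at least cubic in $z$,
$$\|L_\xi\psi\|_{W^{1,6/5}}+|L_\xi Y|\lesssim\delta^2|\xi|.$$

Applying $P_d$ to (12) gives $\xi=P_d(R+\mathcal N-L_\xi\psi)$. Hence $|\xi|\lesssim\rho$ for small $\delta$. Now apply $P_c$ to (12), apply (5) to $Y$, and use Lemma 3. We obtain
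$$
i\partial_t\eta=H\eta+P_c\,G\cdot Y+F,\qquad i\dot Y=(\Omega+B)Y+e, \tag{13}
$$
with
$$
\|F\|_{W^{1,6/5}}+|e|\lesssim\delta^2\rho. \tag{14}
$$

**The a priori estimate.** Let $W=\|\eta\|_{X(I)}+\|Y\|_{L^2(I)}$. This is finite, and $\|\rho\|_{L^2(I)}\le W$. Duhamel's formula for (13) reads
$$
\int_Ie^{itH}P_c\,G\cdot Y\,dt=\big[ie^{itH}\eta(t)\big]_{\partial I}-\int_Ie^{itH}F\,dt .
$$
By (11), (2) and (14), the right side has $L^2$ norm $\lesssim\epsilon+\delta^2W$. Also $\|e\|_{L^2(I)}\lesssim\delta^2W$ and $\|Y\|_{L^\infty(I)}\lesssim\epsilon$. By (FGR), Lemma 4 applies to $Y$ and gives
$$
\|Y\|_{L^2(I)}\lesssim\epsilon+\delta^2W .
$$
The Strichartz estimate (3) gives
$$
\|\eta\|_{X(I)}\lesssim\epsilon+\|Y\|_{L^2(I)}+\delta^2W .
$$
Thus $W\lesssim\epsilon+\delta^2W$. Fixing $\delta$ small enough, we get $W\lesssim\epsilon$. Together with (11), this gives $\|u\|_{L^\infty(I,H^1)}\le C_0\epsilon$ for a fixed $C_0\ge1$.

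Take $\epsilon_0=\delta/(2C_0)$. By continuity, $\|u(t)\|_{H^1}$ never reaches $\delta$. The solution is therefore global, and
$$
\|\eta\|_{X(\mathbb R)}+\|Y\|_{L^2(\mathbb R)}\lesssim\epsilon. \tag{15}
$$

**Conclusion.** By (13)–(15), both $Y$ and $\dot Y$ lie in $L^2(\mathbb R)$. Hence $Y(t)\to0$ as $|t|\to\infty$, and $z(t)\to0$ by (6). Thus $A(t):=\phi(t,z(t))$ tends to $0$ in $\mathcal S$. Interpolation in (15) gives the bounds on $\eta$, and part 2 follows.

Finally, $i\partial_t\eta=H_0\eta+F_0$, where $F_0=V\eta+P_c\,G\cdot Y+F$ has norm $\lesssim\epsilon$ in $L^2(\mathbb R,W^{1,6/5})$. By (2) for $H_0$,
$$
e^{itH_0}\eta(t)=\eta(0)-i\int_0^te^{i\tau H_0}F_0(\tau)\,d\tau
$$
is Cauchy in $H^1$ as $t\to\pm\infty$. Its limits $h_\pm$ have norm $\lesssim\epsilon$. Since $A(t)\to0$ in $H^1$, part 1 follows. ∎

## 5. Proof of Proposition 2

### The hypotheses of [C]

The integer $N$ satisfies $N\ge K$. We need only the following two arithmetic conditions and (H9).

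**(H7)** $\lambda\cdot\alpha+m\ne c$ for $\alpha\in\mathbb Z^{n+1}$ and $m\in\mathbb Z$ with $|\alpha|\le2N+1$, $|m|\le N$.

**(H8)** Let $\ell$ be the vector of distinct positive eigenvalues. For integer $\alpha,m$ with $|\alpha|\le4N+2$ and $|m|\le2N$, the equality $\ell\cdot\alpha+m=0$ implies $\alpha=0$ and $m=0$.

Hypothesis (H9) concerns coefficients $\Psi_p$, which are defined in [C, Section 3] as follows. Let $\mathbf M'$ be the set of monomials of degree at most $2N+1$ and frequency greater than $c$. A substitution $u=\mathcal T(t,v)=v+O(\|v\|_{H^1}^3)$ turns (1) into an equation $i\partial_tv=Hv+Q(t,v)$. For $v=z\in\operatorname{Ran}P_d$,
$$
Q(t,z)=\tilde Z(z)+\sum_{p\in\mathbf M'}p\,\Psi_p+O(|z|^{2N+3}),\qquad \Psi_p\in P_c\mathcal S. \tag{16}
$$
Here $\tilde Z$, which is $\partial_{\bar z}Z_0$ in [C], takes values in $\operatorname{Ran}P_d$. Its $j$-th component is a sum of monomials of degree at least three and frequency $\lambda_j$.

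The map $\mathcal T$ is a composition of time-one flows, at frozen $t$, of polynomial vector fields with values in a finite-dimensional subspace of $\mathcal S$. These fields commute with $v\mapsto e^{i\vartheta}v$. The field of degree $2r+1$ contains only harmonics $e^{imt}$ with $|m|\le r$. By (M2) and the Lie series, the Taylor expansion of $\mathcal T(t,z)$ thus consists of monomials in our sense, with coefficients in $\mathcal S$.

Let $M'$ be the set of elements of $\mathbf M'$ that are not divisible by another element with the same $m$. The hypothesis is
$$
\tilde\Gamma:=\sum_\omega\sigma_\omega\Big(\sum_{p\in M',\ \omega_p=\omega}p\,\Psi_p\Big)\approx\sum_{p\in M'}|p|^2. \tag{H9}
$$
In [C] this is written with conjugate coefficients and without the factors $e^{imt}$. That makes no difference, since by (H8) monomials of equal frequency have the same $m$. (The potential energy is printed there with a factor $\frac14$ instead of $\frac12$. This amounts to rescaling $u$ by a constant and does not affect (H9).)

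We show that (FGR) is equivalent to (H9) for small $z$.

### Discarding monomials

Call a monomial $p$

* *small* if $|p|\lesssim|z|^2|Y|$ for $|z|\le1$;
* *reducible* if $p=z_k\bar z_l\,q$, where $q$ is a monomial and $\lambda_k=\lambda_l$;
* *essential* if it is neither small nor reducible.

By (6), all monomials of degree greater than $2K+1$ are small. Let $\tilde\phi=z+\tilde\psi$ be the Taylor polynomial of $\mathcal T(t,z)$ of degree $2K+1$, and truncate $\tilde Z$ at the same degree.

**(a)** *If $p\in\mathcal P$ and $\omega_p$ is an eigenvalue $\lambda_j$, then $p$ is reducible.*

Let $\mathbf e_j$ be the $j$-th unit vector. By (H8), $m=0$, and the entries of $\mu-\nu-\mathbf e_j$ sum to zero over the indices belonging to each positive eigenvalue. Their total sum is zero, so the same holds for the eigenvalue $0$. Choose $l$ with $\nu_l\ge1$. Then $\mu_k\ge1$ for some $k$ with $\lambda_k=\lambda_l$, and $p/(z_k\bar z_l)$ is a monomial because $m=0$.

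It follows, using (M2), that $Z$, $\tilde Z$, $L_Z\psi$ and $L_{\tilde Z}\tilde\psi$ contain only reducible monomials.

**(b)** *If a product $e^{ikt}p_1\bar p_2p_3$ as in (M1) is essential, then each $p_i$ is essential and lies outside $\mathcal R$.*

A reducible factor makes the product reducible, by (M1). A factor that is small or belongs to $\mathcal R$ makes the product small.

**(c)** *The sets $\mathcal R$ and $M'$ have the same essential elements, and all their other elements are small.*

By (H7), $\mathcal R$ consists of the elements of $\mathbf M'$ of degree at most $2K+1$. So the elements of $M'\setminus\mathcal R$ are small. An element of $\mathcal R\setminus M'$ is a proper multiple of an element of $\mathcal R$, so it is small too. Finally, if $p=z_k\bar z_lq\in\mathcal R$ is reducible, then $\omega_q=\omega_p$. Hence $q\in\mathcal R$ and $p$ is small.

### Comparing coefficients

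The statement that $\mathcal T$ transforms one equation into the other means that
$$
i\partial_t\mathcal T+iD_v\mathcal T\,[-i(Hv+Q)]=H\mathcal T+\gamma|\mathcal T|^2\mathcal T .
$$
Put $v=z$ and insert (16). Using the identity (7) for the pair $(\tilde\psi,\tilde Z)$ with $\xi=0$, we get
$$
R(\tilde\psi,\tilde Z)=iD_v\mathcal T(t,z)\Big[-i\sum_{p\in\mathcal R}p\,\Psi_p\Big]+O(|z|^{2K+3}).
$$
Now $D_v\mathcal T(t,z)$ is the identity plus terms of degree at least two in $z$. Therefore $R(\tilde\psi,\tilde Z)-\sum_{p\in\mathcal R}p\,\Psi_p$ contains only small monomials. By (8) and (a), every essential $p\in\mathcal P$ satisfies
$$
(H-\omega_p)\tilde\psi_p+\big[\gamma|\tilde\phi|^2\tilde\phi\big]_p=
\begin{cases}\Psi_p,&p\in\mathcal R,\\ 0,&p\notin\mathcal R.\end{cases} \tag{17}
$$
For such $p$, (a) also gives $G_p=[\gamma|\phi|^2\phi]_p$ and $Z_p=0$.

We claim that $\phi$ and $\tilde\phi$ have the same coefficient at every essential monomial outside $\mathcal R$. This is clear in degree one. Suppose that it holds in degrees below that of an essential $p\in\mathcal P$. Then (b) gives
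$$
\big[\gamma|\tilde\phi|^2\tilde\phi\big]_p=G_p. \tag{18}
$$
If $p\notin\mathcal R$, then (17) yields $(H-\omega_p)\tilde\psi_p=-G_p=(H-\omega_p)\psi_p$. By (a), $\omega_p$ is not an eigenvalue, so $\tilde\psi_p=\psi_p$. This proves the claim by induction, and it proves (18) for all essential $p\in\mathcal P$.

For essential $p\in\mathcal R$, (17) and (18) now give
$$
\Psi_p=G_p+(H-\omega_p)\tilde\psi_p .
$$
The last term lies in the null space of $\sigma_{\omega_p}$. By (c) and the triangle inequality for the seminorms $\sigma_\omega^{1/2}$,
$$
\big|\tilde\Gamma^{1/2}-\Gamma(Y)^{1/2}\big|+\Big|\Big(\sum_{p\in M'}|p|^2\Big)^{1/2}-|Y|\Big|\lesssim|z|^2|Y| .
$$
The upper bound in (H9) is automatic. Hence, for small $z$, (H9) holds if and only if (FGR) does. ∎
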